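\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{{\cal I}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calS}{{\cal S}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\df}{\mathrm{def}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\paragraph*{Proof}}{\hspace*{1ex}\hfill\rule{1ex}{1ex}\medskip}

\title{Polyatomic Structures with Approximate X-Rays:\\
Error Thresholds for Two and More Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polyatomic structure is an $L\times L$ matrix in which every cell is empty or holds an atom of one of $c$ types. Its X-rays count the atoms of each type in each row and column. Deciding whether given X-rays come from some structure is NP-complete for $c\ge3$, by a theorem of Chrobak and D\"urr, and for $c=2$, by a theorem of D\"urr, Gui\~nez and Matamala.

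We strengthen both theorems. We show that it is hard to tell consistent X-rays from X-rays that every structure misses by a total of more than $g$ atoms. For $c=2$ this is NP-hard for every constant $g$. It is not in P for any $g=o(\log L/\log\log L)$, unless NP has subexponential algorithms. For $c\ge3$ it is NP-hard for $g=L^{1-1/(c-3/2)-\varepsilon}$, which is $L^{1/3-\varepsilon}$ for three atoms.

In the other direction, linear programming solves the problem for some $g=O(\log L)$ if $c=2$, and for some $g=O(L^{1-1/(c+1)})$ if $c\ge 3$. So the threshold for two atoms is logarithmic, up to a factor of $\log\log L$, and a third atom makes it polynomial.
\end{abstract}

\section{Introduction}

High-resolution electron microscopy can count the atoms on the lines of a crystal lattice in a given direction \cite{Sch93}. Such a list of counts is called a \emph{discrete X-ray}, and recovering the crystal from a few X-rays is a basic task of discrete tomography. The known hardness theorems for crystals with several types of atoms concern structures that match the data exactly. Measured counts contain errors, however, and a structure that is off by a few atoms would serve as well. We ask how much error must be tolerated before the problem becomes easy.

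Fix the number $c$ of atom types. A \emph{structure} is an $L\times L$ matrix $T$ with entries in $\{0,1,\dots,c\}$, where $0$ denotes a hole. We call these $c+1$ values \emph{colors}, and we call rows and columns \emph{lines}. An \emph{instance} $\calI$ prescribes, for each atom $a=1,\dots,c$, row sums $r^a_i$ and column sums $s^a_j$ in $\{0,\dots,L\}$. The \emph{error} of $T$ is
\[
\err(T)=\sum_{a,i}\Bigl|\,\#\{j:T[i,j]=a\}-r^a_i\Bigr|
      +\sum_{a,j}\Bigl|\,\#\{i:T[i,j]=a\}-s^a_j\Bigr| ,
\]
and $\err(\calI)$ is the least error of a structure. The instance is \emph{consistent} if $\err(\calI)=0$.

The problem of deciding consistency is denoted $c$-CCP. It is in P for $c=1$ \cite{Ryser}. Gardner, Gritzmann and Prangenberg \cite{GGP} proved it NP-complete for $c\ge6$, and Chrobak and D\"urr \cite{CD} for $c\ge3$. D\"urr, Gui\~nez and Matamala \cite{DGM} settled the remaining case by proving NP-completeness for $c=2$. We study the gap version, for a function $g=g(L)$:
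\begin{quote}
\begin{description}
\item[Gap Consistency Problem ($c$-CCP{[$g$]})]~
\begin{description}
\item[Instance:] sums $\calI$ such that either $\err(\calI)=0$ or $\err(\calI)>g(L)$;
\item[Query:] Is $\calI$ consistent?
\end{description}
\end{description}
\end{quote}
The theorems above are the case $g=0$. Our results, Theorems~\ref{thm:two}, \ref{thm:many} and~\ref{thm:round}, are as follows.
\begin{center}
\begin{tabular}{l|l|l}
atoms & hard for $g$ equal to & in P for some $g$ of order\\ \hline
$c=2$ & any constant (NP-hard) & $\log L$\\
      & $o(\log L/\log\log L)$ (unless NP is subexponential) & \\
$c=3$ & $L^{1/3-\varepsilon}$ (NP-hard) & $L^{3/4}$\\
$c\ge3$ & $L^{1-1/(c-3/2)-\varepsilon}$ (NP-hard) & $L^{1-1/(c+1)}$
\end{tabular}
\end{center}
The last column comes from a bound on the additive integrality gap of the natural linear program. For $c=2$ we show that the worst-case gap is exactly of order $\log L$. For $c\ge 3$ the two exponents differ, but both are $1-1/c+O(1/c^2)$.

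Approximation and stability have been studied for one atom type and several directions \cite{GVW,AG}. We know of no earlier gap theorem for the polyatomic problem. The closest results concern bin packing, where hardness was recently proved for every additive constant \cite{OpenAI} and then for an additive gap of order $\log^*\mathrm{OPT}$ \cite{DoronArad}. We do not use these results. Our main debt is to the lower bound of Newman and Nikolov \cite{NN} on the discrepancy of three permutations.

Section~\ref{sec:idea} outlines the proofs. Section~\ref{sec:systems} relates two-atom instances to prefix sums in three linear orders, and Section~\ref{sec:gadgets} builds two gadgets in that language. Section~\ref{sec:hard} proves the hardness theorems and Section~\ref{sec:round} the upper bounds. Section~\ref{sec:final} gives a consequence for flows and lists what remains open.

\section{The General Idea of the Proofs}\label{sec:idea}

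The reductions in \cite{CD,DGM} force large parts of the matrix by making certain counting inequalities tight. A few errors can loosen all these inequalities at once. So we cannot enlarge the gap by placing many hard instances along a diagonal.

With two atoms we nest the instances instead. An instance is described by three linear orders, one for each pair of colors, and by integer unknowns whose prefix sums must be nonnegative in each order. A structure with error $e$ gives unknowns that violate these inequalities by at most $e$. Following Newman and Nikolov \cite{NN}, we track a sum of three prefix sums, one from each order, down a recursion. Our new gadget is a zigzag of sub-instances laid across an NP-hard system. If that system is unsolvable, some sub-instance starts with a handicap of $1/2$. After $d$ levels the handicaps add up to $d/2$.

With more atoms there is room to keep copies apart. We place them at points of a grid in $\Z^{c+1}$ with side $\Lambda$. One unit of error can then disturb only $O(\Lambda)$ copies, while about $\Lambda^{c-3/2}$ copies fit in the grid.

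For the upper bounds we round a fractional structure one bit at a time, as in \cite{LSV}. Rows and columns choose their roundings separately, and so they disagree in some cells. We arrange these cells in long chains along which disagreements cancel, and we pay only at the ends of the chains. This resembles the grouping technique of Karmarkar and Karp \cite{KK}, and the halving of the number of undecided cells resembles \cite{Bohus}. With two atoms the possible cancellations form a tournament, so a bounded number of chains suffices.

\section{Three-Order Systems}\label{sec:systems}

We allow rectangular instances, since appending lines with zero sums does not change $\err(\calI)$. Indeed, each atom in an appended line adds $1$ to the error, and deleting it raises the error of the crossing line by at most $1$. In Sections~\ref{sec:systems} and~\ref{sec:gadgets} the index $k$ and the three colors range over $\Z_3$.

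\paragraph*{Systems and solutions.}
A \emph{system} $\calS$ consists of a finite nonempty set $V$ of \emph{points}, three linear orders $<_0,<_1,<_2$ on $V$, and \emph{charges} $b_k(v)\in\{-1,0,1\}$. We require that no two points are ordered the same way by all three orders, and that $\sum_v b_k(v)=0$ for each $k$. We write $|\calS|=|V|$.

For $t\in\mathbb{R}^V$ put $\Sigma t=\sum_v t_v$. For a prefix $I$ of $<_k$, possibly $\emptyset$ or $V$, put
\[
u_k(I)=\sum_{v\in I}\bigl(t_v+b_k(v)\bigr).
\]
A \emph{solution} is a vector $t\in\Z^V$ with $\Sigma t=0$ and all $u_k(I)\ge0$. It has \emph{height} $H$ if all $u_k(I)\le H$. A \emph{fractional solution} is defined in the same way with real $t$.

\paragraph*{The deficit.}
Define
\[
\df(t)=\tfrac32\,\Sigma t-\sum_k\min_I u_k(I),\qquad
\df(\calS)=\min_{t\in\Z^V}\df(t).
\]
Taking all three prefixes empty, or all three equal to $V$, gives
\begin{equation}\label{eq:total}
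\df(t)\ge\tfrac32\,|\Sigma t| .
\end{equation}

A \emph{block} is a nonempty set $B\subseteq V$ that is an interval in each order and on which each $b_k$ sums to zero. It is itself a system. Let $I_k$ be the set of points before $B$ in $<_k$, and define the \emph{offset} of $B$ by
\[
F_B=\sum_k u_k(I_k)-\tfrac32\sum_{v\notin B}t_v .
\]
Considering only prefixes that consist of $I_k$ and a prefix of $B$, we obtain
\begin{equation}\label{eq:block}
\df(t)\ge\df(t|_B)-F_B .
\end{equation}
If $v\notin B$ precedes $B$ in exactly $\nu$ of the orders, then $t_v$ has coefficient $\nu-\frac32$ in $F_B$.

\begin{lemma}\label{lem:transfer}
Given a system $\calS$ and an integer $H\ge1$, one can construct, in time polynomial in $H|\calS|$, a two-atom instance $\calI$ with $L=6H|\calS|$ such that:
\begin{description}
\item{(a)} if $\calS$ has a solution of height $H$, then $\calI$ is consistent;
\item{(b)} $\err(\calI)\ge\df(\calS)$.
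\end{description}
\end{lemma}

\begin{Proof}
For distinct points $x,y$ the three comparisons do not all agree. Hence there is exactly one $k$ with $x<_k y$ and $y<_{k-1}x$. Call it $\chi(x,y)$.

The rows of $\calI$ are the points. For each point $y$ and each color $\gamma$ there are $2H$ columns \emph{at $y$ with label $\gamma$}. Define a reference matrix $M$ as follows: such a column has color $\gamma$ in row $y$, and color $\chi(x,y)$ in each row $x\ne y$.

Record the color counts of a line as a vector in $\Z^3$. Let $\delta_k$ be the change in this vector when one entry $k$ becomes $k+1$, so that $\sum_k\delta_k=0$. The prescribed counts of each column are those of $M$. The prescribed counts of row $x$ are those of $M$ plus $\sum_k b_k(x)\delta_k$. They are nonnegative, because each row of $M$ contains each color at least twice.

\smallskip\noindent(a)
Let $y$ be the successor of $x$ in $<_k$. We find $H$ columns in which row $x$ has color $k$ and row $y$ has color $k+1$. If $y<_{k-1}x$, then $\chi(x,y)=k$, and we take columns at $y$ with label $k+1$. Otherwise $y<_{k+1}x$, so $\chi(y,x)=k+1$, and we take columns at $x$ with label $k$. The columns at $v$ with label $\gamma$ are requested only by the pair ending at $v$ in $<_{\gamma-1}$ and by the pair starting at $v$ in $<_\gamma$. So all the chosen columns can be distinct.

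Let $t$ be a solution of height $H$, and let $I$ be the prefix of $<_k$ ending at $x$. Swap the entries of rows $x$ and $y$ in $u_k(I)$ of the chosen columns, and do this for all $k$ and $x$. The column counts do not change. Since $u_k(\emptyset)=u_k(V)=0$, the counts of row $v$ change by $\sum_k(t_v+b_k(v))\delta_k=\sum_k b_k(v)\delta_k$, as required.

\smallskip\noindent(b)
Let $T$ be any structure. Put $\varphi_k(x,j)=1$ if $(M[x,j],T[x,j])=(k,k+1)$, put $\varphi_k(x,j)=-1$ if this pair is $(k+1,k)$, and put $\varphi_k(x,j)=0$ otherwise. If column $j$ is at $y\ne x$, the definition of $\chi$ shows that $\varphi_k(x,j)=1$ implies $x<_ky$, and that $\varphi_k(x,j)=-1$ implies $y<_kx$. Let
\[
w_k(v)=\sum_j\varphi_k(v,j)-\sum_{j\text{ at }v}\ \sum_x\varphi_k(x,j).
\]
Sum $w_k$ over a prefix $I$ of $<_k$. The cells whose row is in $I$ and whose column is at a point of $I$ cancel. Every other cell contributes a nonnegative amount. So $\sum_{v\in I}w_k(v)\ge0$, with equality for $I=V$.

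Put $z_k=w_k-b_k$. The vector $\sum_k z_k(v)\delta_k$ is the deviation of row $v$ from its prescribed counts, minus the deviations of the columns at $v$. Its coordinates for atoms $1$ and $2$ are $z_0(v)-z_1(v)$ and $z_1(v)-z_2(v)$. Therefore
\[
\|z_0-z_1\|_1+\|z_1-z_2\|_1\le\err(T).
\]
Take $t=z_1$. Then $\Sigma t=0$, and $u_k(I)=\sum_{v\in I}(w_k+z_1-z_k)(v)\ge-\|z_1-z_k\|_1$. Hence $\df(t)\le\err(T)$.
\end{Proof}

\section{Two Gadgets}\label{sec:gadgets}

\paragraph*{The matching gadget.}
We reduce from 3-Dimensional Matching \cite{GJ}. An instance has elements $1,\dots,3n$, split into three classes of size $n$, and $N$ triples, each with one element from every class. The question is whether some of the triples partition the elements. We may assume that each element lies in a triple.

\begin{lemma}\label{lem:matching}
One can construct in polynomial time a system $\calR$ with $6N$ points that has a solution of height $1$ if such a partition exists, and has no solution otherwise.
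\end{lemma}

\begin{Proof}
The points are vectors $v=(v_0,v_1,v_2)\in\Z^3$ with coordinate sum zero, so we give only $(v_0,v_1)$. Let $(e_1,e_2,e_3)$ be the $i$th triple, listed by class, and let $\theta=100ni$. This triple contributes a hexagon of six points:
\[
\begin{array}{llll}
\text{positive:}&(10e_1,\ \theta-1),&(10e_2,\ \theta-2),&(10e_3,\ \theta-3),\\
\text{negative:}&(10e_1+1,\ \theta-2),&(10e_2+1,\ \theta-3),&(10e_3-2,\ \theta-1).
\end{array}
\]
A \emph{$k$-level} is a maximal set of points with the same coordinate $v_k$. Each $1$-level and each $2$-level consists of one positive and one negative point of one hexagon. These pairs link the six points of the hexagon in a cycle. Each element has two $0$-levels, one of positive points and one of negative points. Each of the two has one point for every triple containing the element.

Let $<_k$ order the points by $v_k$. Within $1$-levels and $2$-levels put the positive point first, and order $0$-levels arbitrarily. Distinct points have the same coordinate sum, so the three orders never agree on a pair. Set $b_0=-1$ at the last point of each positive $0$-level, and $b_0=1$ at the first point of each negative $0$-level. All other charges are zero. Note that $\sum_v v_0\,b_0(v)=n+n-2n=0$.

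Given a partition, let $t$ be $1$ on the positive points and $-1$ on the negative points of its triples, and $0$ elsewhere. Then $\Sigma t=0$ and every $u_k(I)$ is $0$ or $1$.

Conversely, let $t$ be a solution. Summation by parts gives
\[
\sum_k\sum_{\xi\in\Z}u_k(\{v:v_k\le\xi\})
=-\sum_v(v_0+v_1+v_2)\,t_v-\sum_v v_0\,b_0(v)=0 .
\]
All terms on the left are nonnegative, so they all vanish. Thus $t+b_k$ sums to zero on every $k$-level. By the $1$-levels and $2$-levels, $t$ equals some integer $x_i$ on the positive points of hexagon $i$ and $-x_i$ on its negative points. A prefix of $<_1$ that ends at a positive point gives $x_i\ge0$. The positive $0$-level of an element says that the $x_i$ of its triples add up to $1$. So the triples with $x_i=1$ form a partition.
\end{Proof}

\paragraph*{The zigzag.}
Let $\calR$ and $\calS$ be systems, let $\rho=|\calR|$, and let $w\ge1$ be an integer. We define a system $Z_w(\calR,\calS)$. It consists of $\calR$ and of $(3\rho+1)(w+1)$ copies of $\calS$, numbered consecutively, all with their own orders and charges. Each copy will be a block. The copies are divided into \emph{stages} $\sigma=0,\dots,3\rho$, each made of $w+1$ consecutive copies. Put
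\[
\ell_0(\sigma)=\min(\sigma,\rho),\qquad
\ell_1(\sigma)=\min(\max(\sigma-\rho,0),\rho),\qquad
\ell_2(\sigma)=\min(3\rho-\sigma,\rho).
\]
The three orders are interleaved as follows.
\begin{itemize}
\item In $<_0$ the odd copies come first and then the even copies, both in increasing order. The odd copies precede all of $\calR$. An even copy of stage $\sigma$ follows exactly $\ell_0(\sigma)$ points of $\calR$.
\item In $<_1$ the even copies come first and then the odd copies, both in increasing order. The even copies precede all of $\calR$. An odd copy of stage $\sigma$ follows exactly $\ell_1(\sigma)$ points of $\calR$.
\item In $<_2$ the copies appear in decreasing order. A copy of stage $\sigma$ follows exactly $\ell_2(\sigma)$ points of $\calR$.
\end{itemize}
This is a system. Two copies of equal parity are ordered oppositely by $<_0$ and $<_2$, and two copies of different parity by $<_0$ and $<_1$. Every copy precedes all of $\calR$ in $<_0$ or in $<_1$. It follows all of $\calR$ in $<_2$ if $\sigma\le2\rho$, and in $<_0$ or $<_1$ otherwise.

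\begin{lemma}\label{lem:zigzag}
Let $\calS'=Z_w(\calR,\calS)$.
\begin{description}
\item{(a)} If $\calR$ has a solution of height $1$ and $\calS$ has one of height $H$, then $\calS'$ has one of height $H+1$.
\item{(b)} If $\calR$ has no solution, $\df(\calS)\ge g$ and $3w\ge2g+1$, then $\df(\calS')\ge g+\frac12$.
\end{description}
\end{lemma}

\begin{Proof}
(a) Use the given solutions on $\calR$ and on every copy. A prefix of $\calS'$ consists of a prefix of $\calR$, some whole copies, and a prefix of at most one further copy. Whole copies contribute zero.

\smallskip\noindent(b)
Suppose that $t$ is integral and $\df(t)<g+\frac12$. Let $\tau_j$ be the sum of $t$ on copy $j$, and let $F_j$ be the offset of that copy. By (\ref{eq:block}) we have $F_j>-\frac12$. Since $2F_j$ is an integer, $F_j\ge0$. By (\ref{eq:total}) and (\ref{eq:block}),
\begin{equation}\label{eq:tau}
\tfrac32|\tau_j|<F_j+g+\tfrac12 .
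\end{equation}

Let $\tau$ be the sum of $t$ on $\calR$. Let $U_k(\ell)$ be the value of $u_k$, computed within $\calR$, on the first $\ell$ points of $\calR$. For $i<j$, copy $i$ precedes copy $j$ in two orders if $j-i$ is even, and in one order if $j-i$ is odd. So for all $i\ne j$ the coefficient of $\tau_i$ in $F_j$ is $\frac12(-1)^{j-i}\,\mathrm{sgn}(j-i)$. In $F_j+F_{j+1}$ these terms cancel, except for $i=j$ and $i=j+1$. Hence, if $j$ and $j+1$ are both in stage $\sigma$,
\begin{equation}\label{eq:pair}
F_j+F_{j+1}=\tfrac12(\tau_{j+1}-\tau_j)+E_\sigma,
\end{equation}
where $E_\sigma=U_0(\ell_0(\sigma))+U_1(\ell_1(\sigma))+2U_2(\ell_2(\sigma))-3\tau$. Using $U_k(0)=0$ and $U_k(\rho)=\tau$, we get for $0\le\ell\le\rho$
\[
E_\ell=U_0(\ell)-\tau,\qquad E_{\rho+\ell}=U_1(\ell),\qquad E_{3\rho-\ell}=2U_2(\ell)-\tau .
\]
In particular $E_0=-\tau$ and $E_{2\rho}=\tau$. If all $E_\sigma$ were nonnegative, then $\tau=0$ and all $U_k(\ell)\ge0$, so $\calR$ would have a solution. Therefore $E_\sigma\le-1$ for some $\sigma$.

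Let $i,\dots,i+w$ be the copies of this stage. Add the $w$ equations (\ref{eq:pair}), and use $F_j\ge0$ and (\ref{eq:tau}):
\[
F_i+F_{i+w}\ \le\ \tfrac12(\tau_{i+w}-\tau_i)-w\ <\ \tfrac13(F_i+F_{i+w})+\tfrac13(2g+1)-w .
\]
Since $3w\ge2g+1$, this gives $F_i+F_{i+w}<0$, a contradiction.
\end{Proof}

\section{The Proofs of Hardness}\label{sec:hard}

\subsection{Two Atoms}

\begin{theorem}\label{thm:two}
\begin{description}
\item{(a)} For every constant $g$, the problem $2$-CCP$[g]$ is NP-hard in the strong sense.
\item{(b)} If $2$-CCP$[(\log L)^{1-\varepsilon}]$ is in P for some $0<\varepsilon<1$, then NP has quasi-polynomial algorithms.
\item{(c)} If $2$-CCP$[g]$ is in P for some $g=o(\log L/\log\log L)$, then $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{n^\delta})$ for every $\delta>0$.
\end{description}
\end{theorem}

\begin{Proof}
Take a matching instance with $N$ triples, its system $\calR$ from Lemma~\ref{lem:matching}, and an integer $d\ge1$. Let $\calS_0$ be a single point with zero charges. It has a solution of height $0$ and deficit $0$. Put $\calS_{i+1}=Z_d(\calR,\calS_i)$ for $0\le i<d$.

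By Lemma~\ref{lem:zigzag}, $\calS_d$ has a solution of height $d$ if the triples contain a partition, and $\df(\calS_d)\ge d/2$ otherwise. Also $|\calS_{i+1}|\le54Nd\,|\calS_i|$. Apply Lemma~\ref{lem:transfer} with $H=d$ and append empty lines. In time polynomial in $L$ we obtain an instance with
\[
L=6d\,(54Nd)^d
\]
that is consistent in the first case and has error at least $d/2$ in the second. All its numbers are at most $L$.

For (a), take a constant $d>2g$. For (b), take $d=\lceil(\log N)^{2/\varepsilon}\rceil$. Then $L$ is quasi-polynomial in $N$, and $\log L=O(d^{1+\varepsilon/2})$, so $(\log L)^{1-\varepsilon}=o(d)$. For (c), take $d=\lceil N^\eta\rceil$ with $\eta>0$ arbitrarily small. Then $L=2^{O(N^\eta\log N)}$ and $\log L/\log\log L=O(d)$, so $g(L)=o(d)$.
\end{Proof}

\subsection{Three or More Atoms}

Now fix $c\ge3$, and call the colors $0,1,2$ \emph{special}. A set $P\subseteq\Z^{c+1}$, with coordinates indexed by colors, is \emph{separated} if for all distinct $p,p'\in P$ at most one special color attains $\max_\gamma(p_\gamma-p'_\gamma)$.

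\begin{lemma}\label{lem:separated}
For every $m\ge1$ there is an explicit separated set of $m^{2c-3}$ vectors whose coordinates are $O(m^2)$ in absolute value.
\end{lemma}

\begin{Proof}
Choose $x_0,x_1,x_2\in\{1,\dots,m\}$ and put
\[
(p_0,p_1,p_2)=20m\,(x_0,x_1,x_2)+(z_0,z_1,z_2),\qquad
(z_0,z_1,z_2)=(x_1-x_2,\ 2x_0-3x_1,\ x_2).
\]
Choose $p_3,\dots,p_{c-1}\in\{1,\dots,m^2\}$, and define $p_c$ by $p_3+\dots+p_c=0$. There are $m^{2c-3}$ choices.

Take two choices and write $\Delta$ for differences between them. Suppose that two special colors $k,l$ attain the maximum of $\Delta p$, and let $h$ be the third special color. The maximum is nonnegative, because $\Delta p_3+\dots+\Delta p_c=0$. All values $|\Delta z_i|$ and $|\Delta z_i-\Delta z_j|$ are at most $7m$. So $\Delta p_k=\Delta p_l$ forces $\Delta x_k=\Delta x_l$ and $\Delta z_k=\Delta z_l$. Write $s=\Delta x_k$. For each of the three pairs $\{k,l\}$, the equation $\Delta z_k=\Delta z_l$ then reduces to $\Delta x_h=2s$.

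If $s>0$, then $\Delta p_h>\Delta p_k$. If $s<0$, then $\Delta p_k<0$. Both are impossible, so $\Delta x=0$ and the maximum is $0$. Then $\Delta p_3=\dots=\Delta p_c=0$, and the two choices coincide. This also shows that distinct choices give distinct vectors.
\end{Proof}

\begin{theorem}\label{thm:many}
For every $c\ge3$ and $\varepsilon>0$, the problem $c$-CCP$[L^{1-1/(c-3/2)-\varepsilon}]$ is NP-hard in the strong sense.
\end{theorem}

\begin{Proof}
We reduce from $2$-CCP. Let $\calI_0$ be an $N\times N$ two-atom instance. We may assume that no line is asked for more than $N$ atoms, and that for each atom the row sums and the column sums have equal totals. Let $P$ be the set from Lemma~\ref{lem:separated}, and let $\Lambda=O(m^2)$ bound its coordinates in absolute value.

Put $L=N|P|$, and divide the matrix into $N\times N$ squares indexed by $P\times P$. In the reference coloring, the square $(p,p')$ with $p\ne p'$ is filled with the smallest color that maximizes $p_\gamma-p'_\gamma$. The sums of the new instance $\calI$ are those of the reference coloring, plus the sums of $\calI_0$ for each diagonal square. If $\calI_0$ is consistent, so is $\calI$.

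Give color $\gamma$ in a cell of square $(p,p')$ the \emph{score} $2(p_\gamma-p'_\gamma)$, plus $1$ if $\gamma$ is special. Call a cell of a structure \emph{good} if its color has the largest possible score for that cell. In a diagonal square, a cell is good exactly when its color is special. In any other square the reference color is good. If that color is special, it is the only good color, because $P$ is separated. If it is not special, then no special color is good.

The total score of a structure $T$ is a linear function of the color counts of its lines, with coefficients at most $2\Lambda+1$ in absolute value. At the prescribed counts, this function equals the sum over all cells of the largest possible score. The counts of $T$, holes included, differ from the prescribed ones by at most $2\,\err(T)$ in total. Scores are integers, so at most $(4\Lambda+2)\,\err(T)$ cells are not good.

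Suppose that $(8\Lambda+5)\,\err(T)<|P|$. Then for some $p$, all lines through the square $(p,p)$ have error zero and contain only good cells. Outside this square, these lines have special colors exactly where the reference coloring has them. Inside it they have only special colors. So the square realizes $\calI_0$.

Thus, if $\calI_0$ is inconsistent, $\err(\calI)\ge|P|/(8\Lambda+5)=\Omega(m^{2c-5})$. Take $m=N^{\lceil1/\varepsilon\rceil}$. Since $L=Nm^{2c-3}$ and $1-1/(c-3/2)=(2c-5)/(2c-3)$, we have
\[
L^{1-1/(c-3/2)-\varepsilon}\le N\,m^{2c-5}\,m^{-3\varepsilon}\le m^{2c-5}/N^2 .
\]
For large $N$ this is less than $\err(\calI)$.
\end{Proof}

\section{Rounding Fractional Structures}\label{sec:round}

In this section $c\ge2$ is fixed and $q=c+1$. A \emph{$D$-fold structure} is an array of numbers $X[i,j,\gamma]\ge0$ with $\sum_\gamma X[i,j,\gamma]=D$ for every cell. Its error $\err(X)$ is the total deviation of its atom counts, over all lines, from $D$ times the prescribed sums. Let $\lp(\calI)$ be the least error of a real $1$-fold structure. It can be computed by linear programming. Unless we call them real, $D$-fold structures have integer entries, and we view each cell as holding $D$ colored units.

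\subsection{Two Combinatorial Lemmas}

The first lemma is the pigeonhole argument behind Beck's partial coloring method \cite{Beck}.

\begin{lemma}\label{lem:pigeon}
For every $\ell$ there is a constant $C$ with the following property. For any $v_1,\dots,v_n\in\Z^m$ with $\|v_i\|_1\le\ell$, there are signs $\epsilon_i\in\{-1,0,1\}$ such that $\sum_i\epsilon_iv_i=0$ and at most $Cm$ of the signs are zero.
\end{lemma}

\begin{Proof}
Choose signs with $\sum_i\epsilon_iv_i=0$ and with the smallest number $z$ of zeros. The $2^z$ subset sums of the vectors with sign zero are distinct, since two equal sums would let us remove a zero. They all have $\ell_1$-norm at most $\ell z$. Hence $2^z\le2^m\binom{\ell z+m}{m}\le(2e(\ell z/m+1))^m$, and this bounds $z/m$ in terms of $\ell$.
\end{Proof}

A \emph{$K$-chain} in a digraph is a sequence of disjoint $K$-element vertex sets such that all arcs from each set to the next one are present. Its \emph{length} is the number of sets.

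\begin{lemma}\label{lem:chain}
Fix $K$ and $q$, and let $n$ be large.
\begin{description}
\item{(a)} Every $n$-vertex tournament contains a $K$-chain of length $\Omega(n)$.
\item{(b)} Every $q$-coloring of the ordered pairs of $n$ vertices contains a monochromatic $K$-chain of length $\Omega(n^{1/q})$.
\end{description}
\end{lemma}

Related bounds for two-colored ordered graphs appear in \cite{GJS}.

\begin{Proof}
(a) By \cite[Theorem~1]{Powers}, every tournament on $n\ge2$ vertices contains the $\ell$th power of a directed path of length $n/(2^{4\ell+6}\ell)$. Take $\ell=2K$ and cut the path into sets of $K$ consecutive vertices.

\smallskip\noindent(b)
Number the colors $1,\dots,q$. We assume that no monochromatic $K$-chain has length $m$, and show that $n=O(m^q)$. Let $\Gamma$ be the set of integer points of the simplex
\[
\{x\in\mathbb{R}^q:\ x_i\le m\text{ for all }i,\ \ x_1+\dots+x_q\ge0\}.
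\]
The standard triangulation of this simplex has vertex set $\Gamma$, and its edges have $\ell_\infty$-length $1$. Call $x\in\Gamma$ \emph{inner} if all $x_i\ge1$.

One at a time, we give some inner points $x$ a \emph{hub}, which is a set of $qK$ vertices. Hubs are pairwise disjoint. We maintain the following invariant: for each color $i$, every $K$-subset of the hub of $x$ is the last set of a chain of color $i$ that has length at least $x_i$ and lies within hubs. In particular, a point with some $x_i=m$ never has a hub.

For a vertex $v$ outside the hubs, label $\Gamma$ as follows. A point that is not inner gets an index $i$ with $x_i\le0$. A point with a hub gets a color $i$ such that $K$ vertices of the hub send arcs of color $i$ to $v$. All other points get label $0$. Label $i$ is absent from the facet $x_i=m$, and label $0$ is absent from the remaining facet.

By Sperner's lemma, there is a point $x$ with label $0$ that has a neighbor $x^i$ with label $i$ for every $i$. For each $i$, either $x^i$ is not inner, and then $x_i=1$, or the hub of $x^i$ contains a $K$-set $B_i$ that sends color $i$ to $v$. Call the list of $x$, the points $x^i$ and the sets $B_i$ the \emph{signature} of $v$. There are $O(m^q)$ possible signatures.

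If $qK$ vertices outside the hubs share a signature, make them the hub of $x$. The invariant holds, because for each $i$ either $x_i=1$, or any $K$ of these vertices extend a chain of length at least $x^i_i\ge x_i-1$ that ends in $B_i$. Then recompute the signatures and repeat. When the process stops, there are at most $m^q$ hubs, and $O(m^q)$ vertices lie outside them.
\end{Proof}

\subsection{The Halving Lemma}

Let $X$ be a $D$-fold structure with $D$ even. In each cell, an even number of colors have odd multiplicity. Pair these colors up. A pair $A<B$ is an \emph{item} of \emph{type} $AB$, and we identify it with one unit of $A$ and one unit of $B$ in that cell. Removing all items leaves an array $X_0$ with even entries. Put $\mu=0$ if $c=2$, and $\mu=1-1/q$ if $c\ge3$.

\begin{lemma}\label{lem:halving}
If $D$ is even and $X$ has $N$ items, then there is a $D$-fold structure $X'$ with at most $N/2$ items and $\err(X')\le\err(X)+O(N^\mu)$.
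\end{lemma}

\begin{Proof}
Let $K$ be a large even constant, depending only on $q$, to be fixed in Step~5. If $N$ is bounded by a constant, we replace each item by two units of one color. So assume that $N$ is large.

\paragraph*{Step 1: Groups.}
As long as some line contains $K$ ungrouped items of one type, make them a \emph{line group}. Afterwards every line has fewer than $Kq^2$ ungrouped items.

Next we form chains. For items $e,f$, the \emph{cross cell} $(e,f)$ is the cell in the row of $e$ and the column of $f$. A cell is \emph{blocked} if it contains an item or has been reserved for an earlier chain. At most $2KN$ cells will ever be reserved.

Suppose that more than $N/K$ items are still ungrouped. Greedily choose $\Omega(N)$ of them that have one type $AB$ and lie in distinct rows and distinct columns. Each of the $O(N)$ blocked cells is the cross cell of at most one ordered pair of the chosen items. By Tur\'an's theorem, there is a subset $W$ of size $\Omega(N)$ in which no cross cell of two distinct items is blocked. For distinct $e,f\in W$, the cell $(e,f)$ has only even multiplicities, so some color $\kappa(e,f)$ occurs in it at least twice.
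\begin{itemize}
\item If $c=2$, draw an arc $e\to f$ when $\kappa(e,f)=B$, or $\kappa(f,e)=A$, or $\kappa(e,f)=\kappa(f,e)$. There are only three colors, so every pair has an arc in at least one direction. Take a $K$-chain from Lemma~\ref{lem:chain}(a).
\item If $c\ge3$, take a $K$-chain that is monochromatic under $\kappa$, from Lemma~\ref{lem:chain}(b).
\end{itemize}
The sets of the chain become \emph{chain groups}. We reserve the cells $(e,f)$ and $(f,e)$ for all $e,f$ in consecutive groups, and repeat.

Each chain contains $\Omega(N^{1-\mu})$ items, so there are $O(N^\mu)$ chains. Each of the at most $N/K$ remaining items becomes a line group by itself. In all there are at most $2N/K$ groups.

\paragraph*{Step 2: Wishes.}
Each item $e$ will receive two signs $\alpha_e,\beta_e\in\{-1,0,1\}$, called the \emph{wishes} of its row and of its column. For an item of type $AB$, the signs $1,0,-1$ ask for the units $AA$, $AB$, $BB$ respectively. The \emph{wished counts} of a line are the color counts it would have if all its own wishes were granted.

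The items of a row are the edges of a multigraph on the colors. Split this multigraph into cycles and paths, by removing cycles while any exist and then removing paths between leaves. Each color of odd degree is an end of exactly one path, and no other color is an end. Each of these \emph{pieces} has at most $q$ edges. Orient every piece. Giving a piece the sign $1$ means that each of its items asks for two units of its head color. The sign $-1$ asks for the tail color, and the sign $0$ asks for no change. So $\alpha_e$ is the sign of its piece times a fixed factor $\pm1$.

By Lemma~\ref{lem:pigeon}, we can choose the signs of all row pieces so that $\sum_{e\in G}\alpha_e=0$ for every group $G$.

Cycles do not change the counts of a row. A path changes only the counts of its two end colors, each by at most $1$. These two counts are odd, whereas $D$ times a prescribed sum is even. Hence the total error of the wished row counts is an affine function of the signs on $\{-1,0,1\}$. After negating all the signs if necessary, this error is at most the total row error of $X$.

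With $\alpha$ fixed, treat the columns in the same way, using two linear conditions per group. We obtain
\begin{equation}\label{eq:wishes}
\sum_{e\in G}\alpha_e=\sum_{e\in G}\beta_e=\sum_{e\in G}\alpha_e\beta_e=0
\qquad\text{for every group }G,
\end{equation}
and the wished counts of all lines have total error at most $\err(X)$.

Call an item \emph{undecided} if $\alpha_e\beta_e=0$. We applied Lemma~\ref{lem:pigeon} to vectors of norm at most $2q$ in dimension at most $4N/K$. So the number $h$ of undecided items is at most $C_qN/K$, where $C_q$ does not depend on $K$.

\paragraph*{Step 3: Slots.}
Split each item of a chain group into two \emph{slots}. Each slot has a row color and a column color. The two row colors form the wish of the row, and the two column colors form the wish of the column. A slot is \emph{positive} if its (row, column) colors are $(A,B)$, \emph{negative} if they are $(B,A)$, and \emph{neutral} otherwise.

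Unless $\alpha_e=\beta_e=0$, the splitting is unique, and it has
\[
\tfrac12(1+\alpha_e)(1-\beta_e)\ \text{ positive slots and }\ \tfrac12(1-\alpha_e)(1+\beta_e)\ \text{ negative slots.}
\]
By (\ref{eq:wishes}), each of these two expressions sums to $K/2$ over a chain group. An item with $\alpha_e=\beta_e=0$ contributes $\frac12$ to each sum, so the group has an even number of such items. Give half of them one positive and one negative slot, and give the others two neutral slots. Now every chain group has exactly $K/2$ positive and $K/2$ negative slots.

The two slots of a decided item are identical, and we call them \emph{twins}. An undecided item has at most one positive and at most one negative slot.

\paragraph*{Step 4: The new structure.}
We build $X'$ from $X_0$. If the items of a line group share a row, we grant the wishes of their columns. By (\ref{eq:wishes}), this has the same effect on the row as granting its own wishes. Groups that share a column are symmetric. In a chain group, we fill each neutral slot with one unit of its color.

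Consider a chain $G_1,\dots,G_m$. Whenever we match slots of $G_s$ with slots of $G_{s+1}$, we match twins with twins for as long as both sides have some. We write $(e,f)$ for a matched pair of slots that belong to $e\in G_s$ and $f\in G_{s+1}$.

If $c=2$, match the positive slots of $G_s$ with the negative slots of $G_{s+1}$. For each pair $(e,f)$, apply the first applicable row of this table. Each change concerns one unit.
\begin{center}
\begin{tabular}{l|c|c|c}
case & in cell $(e,f)$ & in cell $(f,e)$ & fill both slots with\\ \hline
$\kappa(e,f)=B$ & $B\to A$ & no change & $B$\\
$\kappa(f,e)=A$ & no change & $A\to B$ & $A$\\
$\kappa(e,f)=\kappa(f,e)=Y$ & $Y\to A$ & $Y\to B$ & $Y$
\end{tabular}
\end{center}
In each case the net effect is that the row of $e$ and the column of $f$ gain an $A$, while the column of $e$ and the row of $f$ gain a $B$. This is what the two slots ask for. Fill the unmatched slots, which lie in $G_1$ and $G_m$, with $A$.

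If $c\ge3$, let $Y$ be the color of the chain, and fill all positive and negative slots with $Y$. Match the positive slots of $G_s$ with the negative slots of $G_{s+1}$, and the negative slots of $G_s$ with the positive slots of $G_{s+1}$. In a pair $(e,f)$, the row color of the first slot equals the column color of the second. Change one $Y$ in cell $(e,f)$ to this color. Then every slot outside $G_m$ gives its row the color it asks for, and every slot outside $G_1$ does the same for its column.

A reserved cell belongs to one chain and is changed at most twice, so the units to be changed exist. Thus $X'$ is a $D$-fold structure. Its counts equal the wished counts, apart from a total deviation of $O(K)$ at the ends of each chain. Hence $\err(X')\le\err(X)+O(N^\mu)$.

\paragraph*{Step 5: Counting items.}
The array $X'-X_0$ is a sum of the operations of Step~4, each of which affects at most six entries. A decided item of a line group receives two equal units. Twin slots that are neutral, unmatched, or matched with twins give rise to two identical operations. None of these changes the parity of any entry.

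In a matching between groups $G$ and $G'$, the number of pairs that are not matched twins with twins is at most the number of undecided items in $G\cup G'$. Each group takes part in at most four matchings. So the remaining operations number at most an absolute constant times $h$, and so do the odd entries of $X'$. Since $h\le C_qN/K$, a large enough $K$ leaves at most $N/2$ items.
\end{Proof}

\subsection{The Integrality Gap}

\begin{theorem}\label{thm:round}
Let $f(L)=\log L$ if $c=2$, and $f(L)=L^{1-1/(c+1)}$ if $c\ge3$. Every instance with $L\ge2$ satisfies
\[
\lp(\calI)\le\err(\calI)\le\lp(\calI)+O(f(L)).
\]
Hence $\err(\calI)$ can be estimated in polynomial time within an additive $O(f(L))$, and $c$-CCP$[g]$ is in P for some $g=O(f(L))$. For $c=2$ there are arbitrarily large instances with $\lp(\calI)=0$ and $\err(\calI)=\Omega(\log L)$.
\end{theorem}

\begin{Proof}
The first inequality is clear. For the second, approximate an optimal real structure by $X/D$, where $D$ is a large power of two and $X$ is a $D$-fold structure with $\err(X)/D\le\lp(\calI)+1$.

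Turning an item $AB$ into $AA$ changes the line counts by a vector of norm $4$ in $\Z^{2qL}$, and turning it into $BB$ changes them by the opposite vector. By Lemma~\ref{lem:pigeon}, we can remove all but $O(L)$ items without changing any count. Now apply Lemma~\ref{lem:halving} until no item is left. This adds $\sum_{i\le\log L+O(1)}O((L/2^i)^\mu)=O(f(L))$ to the error.

All entries are now even, so we divide $X$ and $D$ by two. The ratio $\err(X)/D$ has grown by $O(f(L)/D)$. Repeat until $D=1$. The increments form a geometric series with sum $O(f(L))$. This proves the bound, and $c$-CCP$[g]$ is solved by testing whether $\lp(\calI)=0$.

For the last statement we adapt the three permutations of \cite{NN}. Start with one point and zero charges. Repeat $d$ times: take three copies of the current system and order them $012$, $120$ and $201$. Define a real vector $\theta$ from the top down. Its total is $0$, and a block with total $s$ gives its three sub-blocks the totals $s,\frac13,-\frac13$. Thus all $|\theta_v|\le\frac13$.

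Let $t$ be integral, and let $\tau_0,\tau_1,\tau_2$ be the sums of $t-\theta$ on the three sub-blocks of some block. Within that block, their offsets for the vector $t-\theta$ are $F_j=\frac12(\tau_{j-1}-\tau_{j+1})$. These add up to zero, and $|F_0|\ge\frac16$ because $\tau_2-\tau_1\equiv\frac23\pmod 1$. So some $F_j\le-\frac1{12}$. By (\ref{eq:block}) and induction, $\df(t-\theta)\ge d/12$.

Now introduce charges by requiring $\sum_{v\in I}b_k(v)=-\lfloor\sum_{v\in I}\theta_v\rfloor$ for each prefix $I$ of $<_k$. The resulting system has deficit at least $d/12-3$, and $\theta$ is a fractional solution of height $1$. Lemma~\ref{lem:transfer} gives an instance with $L=6\cdot3^d$ and error at least $d/12-3$. Performing the swaps in its proof fractionally shows that $\lp(\calI)=0$.
\end{Proof}

\section{Final Comments}\label{sec:final}

\paragraph*{Two-commodity flows.}
Chrobak and D\"urr \cite{CD} asked about maximum integral two-commodity flow in a complete bipartite graph with unit capacities. The problem is NP-hard by \cite{DGM}. In our instances, a flow that leaves $u$ units of supply unshipped is a structure with error $2u$. So Theorem~\ref{thm:two} shows that the maximum value is NP-hard to approximate within any additive constant.

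\paragraph*{What remains open.}
For two atoms, a factor of $\log\log L$ separates Theorems~\ref{thm:two} and~\ref{thm:round}. Moreover, our hardness results for unbounded $g$ need assumptions stronger than $\mathrm{P}\ne\mathrm{NP}$. We have not been able to decide whether $2$-CCP$[\varepsilon\log L]$ is NP-hard for some $\varepsilon>0$.

For $c\ge3$ we have not determined the exponent of the threshold. For three atoms it lies between $1/3$ and $3/4$. Larger separated sets would raise the lower bound, and a version of Lemma~\ref{lem:chain}(b) that exploits both directions of each pair might lower the upper bound.

Finally, Theorem~\ref{thm:round} estimates the least error in polynomial time, but it does not construct a structure with that error efficiently, because Lemma~\ref{lem:pigeon} is not algorithmic. It would be interesting to make this rounding constructive.

\end{document}
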